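\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\Var}{{\rm Var}}

\begin{document}

\title{The maximum of a smooth Gaussian signal at high and low levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which smooth stationary Gaussian signals stay below a
high level $M$ up to time $t$ with probability $\exp[-(1+o(1))\nu t]$,
uniformly in $t\ge1$, where $\nu$ is the rate of upcrossings. The necessary
and sufficient condition is spectral and holds whenever the correlator is
integrable. This proves the high-level persistence exponent predicted by the
independent interval approximation, and gives its precise range of validity.
When the spectrum has stronger peaks, the exponent is governed by a clipped
spectral density. For $M\to-\infty$ we obtain the correction to the
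quadratic growth of the exponent.
\end{abstract}

\maketitle

The probability that a correlated signal $X$ stays below a level $M$ during
a time $t$ is the distribution function of its maximum, known to physicists
as the persistence \cite{BMS}. For a stationary signal it typically decays
as $\e^{-\theta t}$. Exact values of $\theta(M)$ for smooth signals are
rare. Two examples, both at $M=0$, are $1/4$ for random acceleration
\cite{sinai} and $3/16$ for planar diffusion \cite{PS}.

Mathematicians have long known that the upcrossings of a Gaussian process
become Poissonian when $M\to\infty$ with their mean number fixed, provided
the correlator obeys Berman's condition $f(t)\ln t\to0$ \cite{LLR}. The
error bounds in this limit \cite{KR} are additive. They give no information
on $\theta$, which requires taking $t\to\infty$ first. Feldheim, Feldheim
and Mukherjee \cite{FFM} proved that $\theta$ exists when the spectrum has a
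positive density at the origin, and that it ignores the singular part of the
spectrum. Levels of order $\sqrt{\ln t}$ were treated in \cite{FFMu}, with
an accuracy that corresponds to a factor $\e^{o(M^2)}$ on the decay rate.

In physics, Sire \cite{sire} extended the independent interval approximation
(IIA) \cite{iia} from $M=0$ to all levels. For large $M$ his formula makes
$\theta$ the inverse of the mean time between upcrossings, as did a
heuristic argument of Mercadier \cite{merca}. He conjectured that the
approximation becomes exact in this limit. A sequel \cite{sire2} supported
this, and found that the IIA misses the behavior of $\theta$ as
$M\to-\infty$. In this letter we treat both limits rigorously, with no
assumption on the independence of the intervals.

Let $X$ be a centered stationary Gaussian process of unit variance, with
correlator $f(t)=\int\e^{i\lambda t}\mu(d\lambda)$. It is {\it smooth} if
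$a_2=\int\lambda^2d\mu$ is finite and nonzero, which we assume throughout.
We write
\begin{equation}
P(t,M)=\Prob\Big(\max_{[0,t]}X\le M\Big),\qquad
\theta(M)=-\lim_{t\to\infty}\frac{\ln P(t,M)}{t},\qquad
\nu=\frac{\sqrt{a_2}}{2\pi}\,\e^{-M^2/2}.
\end{equation}
Here $\nu$ is Rice's rate of upcrossings, and the prediction of \cite{sire}
is $\theta\sim\nu$. If the limit defining $\theta$ does not exist, our
statements apply to both the upper and the lower limit.

Let $s(\lambda)$ be the density of the absolutely continuous part of $\mu$,
and let $\sigma^2=\int s$. The spectrum {\it clipped at height $K$} is
$\mu_K=\min(s,K)\,d\lambda$. It has mass $\sigma_K^2$, and the mass removed,
singular part included, is $m(K)=1-\sigma_K^2$. The Rice rate of the clipped
process is
\begin{equation}
\nu_K=\frac{1}{2\pi\sigma_K}\Big(\int\lambda^2d\mu_K\Big)^{1/2}
\e^{-M^2/2\sigma_K^2}.\label{nuK}
\end{equation}
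Two conditions will appear:
\begin{equation}
{\rm (A)}\quad\sup_{x>0}\frac{\mu([-x,x])}{x}<\infty,\qquad\qquad
{\rm (B)}\quad\lim_{K\to\infty}m(K)\ln K=0.
\end{equation}
Both hold if $\int|f|<\infty$, since $\mu$ then has a bounded density.
Condition (B) already holds if $\mu=s\,d\lambda$ and
$\int s\ln(1+s)<\infty$. Below, $o(\cdot)$ and $O(\cdot)$ refer to
$M\to\infty$. The constants $C,c>0$ may depend on the process and on fixed
parameters, but never on $M$ or on the time. We prove four results, of which
the first is the main one.

\medskip\noindent
(I) {\it Conditions {\rm(A)} and {\rm(B)} together are necessary and
sufficient for}
\begin{equation}
\lim_{M\to\infty}\ \sup_{t\ge1}\
\Big|\frac{-\ln P(t,M)}{\nu t}-1\Big|=0.\label{main}
\end{equation}

\noindent
(II) {\it For every smooth process, and all $t\ge1$ and $M\ge C$,}
\begin{equation}
-\ln P(t,M)\le(1+C/M)\,\nu t.\label{univ}
\end{equation}
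{\it The constant depends only on $a_2$, and is locally bounded in it.}

\medskip\noindent
(III) {\it Assume {\rm(A)} and $\sigma>0$. Fix $\epsilon\in(0,1)$ and put
$K_\pm=\exp[(1\pm\epsilon)M^2/2\sigma^2]$. Then}
\begin{equation}
(1-o(1))\,\nu_{K_-}\le\theta(M)\le(1+o(1))\,\nu_{K_+}.\label{clip}
\end{equation}
{\it The lower bound also holds for $-t^{-1}\ln P(t,M)$, uniformly in $t>0$.
In particular $\ln\theta\sim-M^2/2\sigma^2$, and
$\theta/\nu\to\e^{-\gamma}$ whenever $m(K)\ln K\to\gamma$.}

\medskip\noindent
(IV) {\it Let $\mu=s\,d\lambda$, with $s$ continuous, positive and
non-increasing on $[0,\infty)$. Suppose that $\lambda^ps(\lambda)$ is
eventually non-increasing for some $p>3$. Define $\Lambda$ by
$M^2s(\Lambda)=\Lambda$. Then}
\begin{equation}
\theta(-M)=\frac{M^2}{4\pi s(0)}+\frac1{2\pi}\int_0^\Lambda
\ln\frac{s(\lambda)}{s(\Lambda)}\,d\lambda+O(\Lambda),\label{deep}
\end{equation}
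{\it and $\theta(-M)-M^2/4\pi s(0)\ge c\Lambda$ for large $M$.}
\medskip

The clipping has a simple origin. The frequencies where $s>K$ occupy a set
of measure at most $1/K$. Silencing them costs about $1/K$ per unit time,
which is worth paying when $K\gg1/\theta$. The first term of
Eq.~(\ref{deep}) is the known cost of a constant shift \cite{sire2,AMS}, and
our contribution there is the correction.

We use the following published facts on centered Gaussian measures, writing
$\|Z\|_T=\max_{[0,T]}|Z|$. Symmetric convex sets are positively correlated:
this is the Gaussian correlation inequality (GCI) \cite{royen}. Their
probability decreases when an independent centered Gaussian is added
(Anderson). A shift by $h$ lowers it by at most a factor
$\e^{-\|h\|_H^2/2}$, where $\|\cdot\|_H$ is the Cameron--Martin norm. The
probability of a convex set is a log-concave function of the shift. A
supremum of Gaussian variables of variances at most $v^2$ exceeds its mean by
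$x$ with probability at most $\e^{-x^2/2v^2}$ (Borell). See \cite{lif} for
the last four facts.

Suppose that a centered Gaussian process $Z$ has $\Var\,Z\le v^2$ and
$\Var\,Z'\le v'^2$ on $[0,T]$, with $T\ge1$. On a unit interval, the mean of
$\max|Z|$ is at most $v+v'$. Borell's inequality on at most $2T$ such
intervals, followed by the GCI, gives
\begin{equation}
-\ln\Prob(\|Z\|_T\le x)\le4T\,\e^{-(x-v-v')^2/2v^2},
\qquad x\ge3v+v'.\label{ball}
\end{equation}

Let us begin with (II). For $f\ge0$ it follows from Slepian's inequality
\cite{LLR}, whereas a direct use of the GCI loses a factor 2. We recover this
factor by rotating two copies of the process, a device familiar from work on
the GCI \cite{SSZ,NT}. Let $\tilde X$ be an independent copy of $X$. The
processes $X_\pm=(X\pm\tilde X)/\sqrt2$ are again independent copies of $X$,
and $\max(X,\tilde X)\le M$ means $|X_-|\le\sqrt2M-X_+$. For given $X_+$,
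this is a {\it symmetric} convex condition on $X_-$.

Cut $[0,t]$ into equal blocks $I_i$ of length $\ell\in[\ell_0/2,\ell_0]$,
where $\ell_0=\min(1,a_2^{-1/2})$. Let $p_i$ be the probability, given $X_+$,
that the condition holds on $I_i$, and let
${\cal D}=\{\|X_+\|_t\le6M/5\}$. On ${\cal D}$ we have
$p_i\ge1-\e^{-cM^2}$. The GCI gives
$P^2\ge\langle1_{\cal D}\prod_ip_i\rangle$, so by Jensen's inequality
\begin{equation}
-2\ln P\le-\ln\Prob({\cal D})+(1+2\e^{-cM^2})\sum_i
\langle1-p_i\,|\,{\cal D}\rangle.\label{jensen}
\end{equation}
The first term is $o(\nu t/M)$ by Eq.~(\ref{ball}). The event ${\cal D}$ is
invariant under a change of sign of $X_+$ or of $X_-$. Hence, with extrema
and oscillation taken over $I_i$,
\begin{align}
\langle1-p_i\,|\,{\cal D}\rangle
&\le\Prob(\max X>M\,|\,{\cal D})+\Prob(\min X<-M\,|\,{\cal D})\nonumber\\
&\le\Prob(\max|X|>M\,|\,{\cal D})+\Prob({\rm osc}\,X>2M\,|\,{\cal D}).
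\end{align}
The last two events have symmetric convex complements, so by the GCI,
dropping the conditioning can only increase their probabilities. The first
is then at most $2\Prob(X(0)>M)+2\nu\ell=2\nu\ell(1+O(1/M))$, by Rice's
formula. The second is at most $\e^{-(2M-1)^2/2}$, by Borell's inequality.
Summing over the blocks in Eq.~(\ref{jensen}) proves (II).

We next bound the cost of silencing a thin part of the spectrum, by a
quantitative form of an argument in \cite{FFM}. Let $Z$ be stationary, with a
spectral measure dominated by $\mu$ and carried by a set of Lebesgue measure
at most $w<1/2$. For $0<\eta\le1$, put $A=C+2\sqrt{\ln(1/w)}$ with $C$ large,
and $\delta=\eta/2A$. We claim that
\begin{equation}
\limsup_{T\to\infty}\frac{-\ln\Prob(\|Z\|_T\le\eta)}{T}
\le8w+\frac{2w}{\delta}\ln\frac1\delta.\label{thin}
\end{equation}
Choose a compact symmetric set $E$ of measure at most $w$, outside which the
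spectral measure of $Z$, weighted by $1+\lambda^2$, has mass at most
$\delta^2$. In the spectral representation of $Z$, keep only the frequencies
in $E$ and round them toward zero to multiples of $\ell\le\delta$. The
resulting process $Z^\circ$ depends on $N$ real Gaussian variables, with
$N\ell\le2w$ if $\ell$ is small enough.

On $[0,T_0]$, with $T_0=\delta/\ell$, both $Z-Z^\circ$ and its derivative
have variance at most $C\delta^2$. By Eq.~(\ref{ball}), each of the events
$\|Z-Z^\circ\|_{T_0}\le A\delta$ and $\|Z^\circ\|_{T_0}\le A$ has probability
at least $\e^{-4wT_0}$. Shrinking a subset of $\mathbb R^N$ by a factor
$\delta$ lowers its Gaussian measure by at most $\delta^N$. Since
$2A\delta=\eta$, the GCI gives
$\Prob(\|Z\|_{T_0}\le\eta)\ge\delta^N\e^{-8wT_0}$. Joining consecutive
windows by the GCI yields Eq.~(\ref{thin}).

Now write $X=Y+Z$, with independent terms of spectral measures $\mu_K$ and
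$\mu-\mu_K$. Take $K=K_+$ and $\eta=M^{-2}$. Then
\begin{equation}
P(t,M)\ge\Prob\Big(\max_{[0,t]}Y\le M-\eta\Big)\,\Prob(\|Z\|_t\le\eta).
\end{equation}
By (II), applied to $Y/\sigma_K$, the first factor decays at a rate at most
$(1+o(1))\nu_K$. By Eq.~(\ref{thin}) with $w=1/K$, the rate of the second is
$O(M^4/K)$. This is $o(\nu_K)$, because $\ln\nu_K\sim-M^2/2\sigma^2$. We
have proved the upper bound in Eq.~(\ref{clip}). If $\sigma=0$, letting
$w\to0$ in Eq.~(\ref{thin}) gives $\theta(M)=0$ for all $M>0$.

The lower bound is the central step, and we first prove it for bounded
spectra. Fix $\epsilon\in(0,1/3)$ and an even probability density $\rho$ with
finite second moment $\kappa$. Let $Y$ be a stationary Gaussian process of
unit variance, depending on $M$, whose spectral density $\rho_M$ satisfies
\begin{equation}
\int(1+\lambda^2)|\rho_M-\rho|\,d\lambda\to0,\qquad
\rho_M\le K=\e^{(1-3\epsilon)M^2/2}.\label{hyp}
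\end{equation}
We show that, {\it uniformly in $T>0$},
\begin{equation}
-\ln\Prob\Big(\max_{[0,T]}Y\le M\Big)\ge(1-o(1))\,
\frac{\sqrt\kappa}{2\pi}\,\e^{-M^2/2}\,T.\label{core}
\end{equation}
Let $r$ be the correlator of $Y$. By Eq.~(\ref{hyp}) and the
Riemann--Lebesgue lemma, there is a fixed $R$ such that
$|r(t)|\le\epsilon/2$ for $|t|\ge R$ and large $M$. Moreover, $(1-r(t))/t^2$
converges uniformly on $[-R,R]$ to a positive continuous function, equal to
$\kappa/2$ at $t=0$. We replace the barrier by the convex potential
\begin{equation}
V=\int_0^Tu(Y(t)-M)\,dt,\qquad u(y)=M^3y_+^2,\qquad y_+=\max(y,0).
\end{equation}
For any fixed $B>0$, the probability in Eq.~(\ref{core}) is at most
$\langle\e^{-BV}\rangle$.

We may work in finite dimension. For given $M$ and $T$, move the spectral
mass of each cell of width $2\pi/L$ to its center, discard the frequencies
above $L$, and normalize. As $L\to\infty$, this $L$-periodic process
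converges in law to $Y$ on bounded intervals, and its second spectral moment
converges. For $L$ large enough, the substitution changes
$\ln\langle\e^{-BV}\rangle$ by less than $T\e^{-M^2}$. It also preserves the
behavior of $r$ on $[-R,R]$, the uniform integrability of $\lambda^2$, and
the bound $|r(t)|\le\epsilon$ for $R\le|t|\le T$. Thus we take
$Y(t)=\xi\cdot e(t)$, with $\xi$ a standard Gaussian vector and
$e(t)\cdot e(t')=r(t-t')$. Parseval's identity gives
\begin{equation}
\int_0^T(a\cdot e(t))^2\,dt\le4\pi K|a|^2\quad\hbox{for every vector }a.
\label{pars}
\end{equation}

The idea is to switch on the potential gradually, while a linear term keeps
the process centered. Define
\begin{equation}
\Phi(\beta)=\min_b\ \ln\big\langle\e^{-\beta V+b\cdot\xi}\big\rangle,
\qquad0\le\beta\le B.
\end{equation}
The function minimized is strictly convex in $b$. It tends to infinity with
$|b|$, because $V$ vanishes near $\xi=0$. At the minimizer $b=b_\beta$, put
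$W=\beta V-b\cdot\xi+\Phi(\beta)$ and
$\langle F\rangle_\beta=\langle F\e^{-W}\rangle$. Then
$\langle\xi\rangle_\beta=0$, $\Phi(0)=0$, and
\begin{equation}
-\Phi(B)=\int_0^Bd\beta\int_0^Tdt_0\,
\langle u(Y(t_0)-M)\rangle_\beta.\label{interp}
\end{equation}

Harg\'e's inequality \cite{harge} states that a centered law with a
log-concave density with respect to the standard Gaussian satisfies
$\langle F\rangle_\beta\le\langle F\rangle$ for every convex $F$. For all $t$
and $x\ge0$, it gives
\begin{equation}
\Prob_\beta(Y(t)>x)\le\e^{-x^2/2},\qquad
\langle u'(Y(t)-M)\rangle_\beta\le2M^3\e^{-M^2/2}.\label{tails}
\end{equation}
Integration by parts gives $\langle\xi+\nabla W\rangle_\beta=0$, that is,
$b=\beta\int_0^T\langle u'(Y(t)-M)\rangle_\beta\,e(t)\,dt$. By the dual form
of Eq.~(\ref{pars}), $|b|^2\le CKTM^6\e^{-M^2}=o(T\e^{-M^2/2})$. Harg\'e's
inequality then removes the linear term:
\begin{equation}
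\ln\langle\e^{-BV}\rangle=\Phi(B)+\ln\langle\e^{-b\cdot\xi}\rangle_B
\le\Phi(B)+\tfrac12|b|^2=\Phi(B)+o(T\e^{-M^2/2}).\label{remove}
\end{equation}

It remains to bound the integrand of Eq.~(\ref{interp}) from below. For any
real $t$, let $\partial_t$ denote the derivative in $\xi$ along $e(t)$. We
have $\langle(Y(t)+\partial_tW)F\rangle_\beta=\langle\partial_tF\rangle_\beta$.
Taking $F=Y(t)+\partial_tW$, and subtracting twice the identity for $F=Y(t)$,
we find
\begin{equation}
\langle(\partial_tW)^2\rangle_\beta+\big[1-\langle Y(t)^2\rangle_\beta\big]
=\langle\partial_t^2W\rangle_\beta
=2\beta M^3\!\int_0^T\!r^2(t'-t)\,\Prob_\beta(Y(t')>M)\,dt'\le\delta_M.
\label{fisher}
\end{equation}
Here $\delta_M=8\pi BM^3\e^{-3\epsilon M^2/2}$, by Eqs.~(\ref{pars}) and
(\ref{tails}). Both terms on the left are nonnegative, so each is at most
$\delta_M$. By Strassen's theorem \cite{strassen}, domination for all convex
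functions provides a coupling of the tilted vector $\xi$ with a standard
Gaussian vector $\xi^*$ whose conditional mean, given $\xi$, is $\xi$. The
untilted process $Y^*(t)=\xi^*\cdot e(t)$ therefore obeys
\begin{equation}
\langle(Y^*(t)-Y(t))^2\rangle=1-\langle Y(t)^2\rangle_\beta\le\delta_M
\quad\hbox{for all }t.\label{couple}
\end{equation}

As in Pickands' method \cite{pick}, we create a peak at $t_0$ by the change
of variable $\xi\to\xi+Me(t_0)$:
\begin{equation}
\e^{M^2/2}\langle u(Y(t_0)-M)\rangle_\beta=
\big\langle u(Y(t_0))\,\e^{-MY(t_0)-\Delta W}\big\rangle_\beta .\label{shift}
\end{equation}
With $y=Y(t)-M$ and $\varphi=Mr(t-t_0)$, the change in $W$ is
\begin{equation}
\Delta W=M\,\partial_{t_0}W+
\beta\int_0^T\big[u(y+\varphi)-u(y)-\varphi u'(y)\big]\,dt.
\end{equation}
The first term has mean absolute value at most $M\sqrt{\delta_M}$. For
$|t-t_0|>R$, the bracket is at most $M^5r^2(t-t_0)$, and it vanishes unless
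$Y(t)>(1-\epsilon)M$. The mean contribution of this region is thus at most
$CM^5K\e^{-(1-\epsilon)^2M^2/2}\le CM^5\e^{-\epsilon M^2/2}$. For
$|t-t_0|\le R$, the bracket is at most $u(y+\varphi)+Mu'(y)$, and
Eq.~(\ref{tails}) controls the last term. Altogether,
\begin{equation}
\Delta W\le\beta J+\Xi,\qquad
J=\int_{-R}^Ru\big(Y(t_0+t)+Mr(t)-M\big)\,dt,
\end{equation}
where $\Xi\ge0$ and $\langle\Xi\rangle_\beta\le\e^{-cM^2}$.

The function $u(y)\e^{-My}$ lies in $[0,M]$ and has Lipschitz constant at
most $M^2$. The factor $\e^{-\beta J}$ has Lipschitz constant at most
$\sqrt\beta M^{3/2}$ as a function of $Y\in L^2[t_0-R,t_0+R]$. We use
$\e^{-\Xi}\ge1-\Xi$ in Eq.~(\ref{shift}), and then replace $Y$ by $Y^*$ by
means of Eq.~(\ref{couple}). Uniformly in $T$, $t_0$ and $\beta\le B$, this
gives
\begin{equation}
\e^{M^2/2}\langle u(Y(t_0)-M)\rangle_\beta\ge
\big\langle u(Y(t_0))\,\e^{-MY(t_0)-\beta J}\big\rangle-o(1).\label{local}
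\end{equation}

The right side is now an ordinary Gaussian average over a bounded window.
Write $Y(t_0+t)=Y(t_0)r(t)+Y^\perp(t)$, condition on $Y(t_0)=y/M$, and set
$t=z/M$. Then
\begin{equation}
J=\int_{|z|\le RM}\Big[y\,r(z/M)+MY^\perp(z/M)-M^2(1-r(z/M))\Big]_+^2dz.
\end{equation}
For fixed $z$, the difference $MY^\perp(z/M)-zY'(t_0)$ tends to zero in mean
square. On the whole range, $\Var[MY^\perp(z/M)]\le Cz^2$ and
$M^2(1-r(z/M))\ge cz^2$. By dominated convergence, $J$ converges in law to
$J_\infty=\int(y+z\zeta-\kappa z^2/2)_+^2dz$, where $\zeta$ is centered
Gaussian of variance $\kappa$. We insert Eq.~(\ref{local}) in
Eqs.~(\ref{interp}) and (\ref{remove}), apply Fatou's lemma, and finally let
$B\to\infty$. The left side of Eq.~(\ref{core}), divided by $T\e^{-M^2/2}$,
has lower limit at least
\begin{equation}
\int_0^\infty\!d\beta\int_0^\infty\!\frac{dy}{\sqrt{2\pi}}\,
y^2\e^{-y}\langle\e^{-\beta J_\infty}\rangle
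=\int_0^\infty\!\frac{dy}{\sqrt{2\pi}}\,y^2\e^{-y}
\Big\langle\frac1{J_\infty}\Big\rangle.
\end{equation}
Take as new variables the height $h=y+\zeta^2/2\kappa$ and the position
$z_0=\zeta/\kappa$ of the top of the parabola, as in \cite{DY}. Then
$J_\infty=\int(h-\kappa z^2/2)_+^2dz$ depends on $h$ only, and the integral
becomes
\begin{equation}
\frac{\sqrt\kappa}{2\pi}\int_0^\infty dh\,\frac{\e^{-h}}{J_\infty}
\int dz_0\,(h-\kappa z_0^2/2)_+^2=\frac{\sqrt\kappa}{2\pi}.
\end{equation}
This proves Eq.~(\ref{core}).

We return to $X=Y+Z$, now with $K=K_-$, and eliminate $Z$ by the smoothing
argument of \cite{FFM}. Fix $\epsilon_1\in(0,1)$, and let $T\ge M^8$ and
$a=\epsilon_1T$. For a continuous function $z$, let $p(z)$ be the probability
that $Y+z\le M$ on $[0,T]$. Given $Z$, the probability that $X\le M$ on
$[0,T+a]$ is at most $p(Z(\cdot+t'))$ for every $t'\in[0,a]$, because $Y$ is
stationary. The level sets $\{p\ge q\}$ are closed and convex. That
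probability is therefore also at most $p(\bar Z)$, where $\bar Z$ is the
average of these translates against the triangular density on $[0,a]$. With
$\eta=M^{-2}$, we get
\begin{equation}
P(T+a,M)\le\Prob\Big(\max_{[0,T]}Y\le M+\eta\Big)+\Prob(\|\bar Z\|_T>\eta).
\label{smooth}
\end{equation}

The process $Y/\sigma_K$ at the level $(M+\eta)/\sigma_K$ satisfies
Eq.~(\ref{hyp}), with $\rho=s/\sigma^2$ and $\epsilon/6$ in place of
$\epsilon$. The first term in Eq.~(\ref{smooth}) is thus at most
$\e^{-(1-o(1))\nu_KT}$. For the second term, condition (A) gives
\begin{equation}
\Var\,\bar Z+a^2\,\Var\,\bar Z'\le C\int\min\big(1,(a\lambda)^{-2}\big)\,d\mu
\le C/a.
\end{equation}
Hence $\|\bar Z\|_T$ has mean $O(T^{-1/2})=o(\eta)$. Borell's inequality
bounds the second term by $\e^{-cT/M^4}$, which is less than
$\nu_K\e^{-\nu_KT}$ for large $M$. As $\epsilon_1$ is arbitrary,
$-\ln P(t,M)\ge(1-o(1))\nu_Kt$ uniformly in $t\ge2M^8$. For smaller $t$,
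choose an integer $n$ with $2M^8\le nt\le4M^8$. Since $\nu_Knt\to0$, the
union bound gives
\begin{equation}
-\ln P(t,M)\ge1-P(t,M)\ge\frac{1-P(nt,M)}{n}\ge(1-o(1))\,\nu_Kt.
\end{equation}
This proves the lower bound in (III). When $\sigma=1$, Eq.~(\ref{nuK}) reads
\begin{equation}
\frac{\nu_{K_\pm}}{\nu}=(1+o(1))\exp\Big[-\frac{m(K_\pm)\ln K_\pm}
{(1\pm\epsilon)(1-m(K_\pm))}\Big].\label{ratio}
\end{equation}
Letting $\epsilon\to0$ gives the limit $\e^{-\gamma}$ and completes (III).

We can now prove (I). Under (A) and (B) we have $\sigma=1$ and
$\nu_{K_-}\sim\nu$, so Eq.~(\ref{main}) follows from (II) and (III).
Conversely, suppose that (A) fails. Then $b_T=\mu([-1/T,1/T])$ satisfies
$Tb_T\to\infty$ along a sequence $T\to\infty$. The function
$h(t)=b_T^{-1}\int_{|\lambda|\le1/T}\cos(\lambda t)\,d\mu$ exceeds $1/2$ on
$[0,T]$, and $\|h\|_H^2=1/b_T$. For $M\ge0$ and any $x>0$,
\begin{equation}
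P(T,M)\ge\Prob(\|X+2xh\|_T\le x)\ge\e^{-2x^2/b_T}\,\Prob(\|X\|_T\le x).
\end{equation}
Taking $x$ large in Eq.~(\ref{ball}) shows that $-T^{-1}\ln P(T,M)\to0$ along
the sequence, so Eq.~(\ref{main}) fails. Suppose next that (A) holds and (B)
fails. If $\sigma<1$, the upper bounds above give $\theta/\nu\to0$. If
$\sigma=1$, Eqs.~(\ref{clip}) and (\ref{ratio}) give
$\liminf_{M\to\infty}\theta/\nu<1$. In both cases Eq.~(\ref{main}) fails,
and (I) is proved.

The same result controls the intervals spent below $M$. The probability
$Q_-(t)$ that such an interval is longer than $t$ satisfies the exact
relation $\nu Q_-=-\partial P/\partial t$ \cite{sire}. Being non-increasing,
$\nu Q_-$ lies between the difference quotients of $-P$ on the two sides of
$t$. Under (A) and (B), we have $|\ln P+\nu t|\le\epsilon_M(1+\nu t)$ for all
$t\ge0$, with $\epsilon_M\to0$. Take the step $\sqrt{\epsilon_M}(1+\nu t)/\nu$,
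and use $Q_-\le1$ when it exceeds $t$. This yields
$\ln Q_-(t)=-\nu t+o(1+\nu t)$, uniformly in $t\ge0$. The exponential law of
these intervals thus holds, on the logarithmic scale, arbitrarily far into
the tail.

Let us turn to (IV). By symmetry, $\theta(-M)$ is the decay rate of the
probability that $X\ge M$ on $[0,T]$. We use Szeg\H o's theorem \cite{GS}: if
a stationary sequence has a spectral density $g$ bounded away from $0$ and
$\infty$, its $n\times n$ covariance matrix $\Gamma$ satisfies
$n^{-1}\ln\det\Gamma\to(2\pi)^{-1}\int_{-\pi}^\pi\ln(2\pi g)\,d\omega$.

For the lower bound, take any $L>0$, and put $\Delta=\pi/L$ and $T=n\Delta$.
The averages of $X$ over the $n$ cells of length $\Delta$ must all exceed
$M$. Their spectral density satisfies
$g(\omega)\ge\Delta^{-1}s(\omega/\Delta)[\sin(\omega/2)/(\omega/2)]^2$. In
their joint density we use
$\frac12x\cdot\Gamma^{-1}x\ge a\cdot x-\frac12a\cdot\Gamma a$, with all
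components of $a$ equal to $k\Delta>0$. Integrating over $x_j\ge M$ gives
\begin{equation}
P(T,-M)\le(2\pi k^2\Delta^2)^{-n/2}(\det\Gamma)^{-1/2}
\exp\Big[-kMT+\frac{k^2}{2}\Var\int_0^TX\,dt\Big].
\end{equation}
The variance is asymptotic to $2\pi s(0)T$, and we choose $k=M/2\pi s(0)$.
The mean of $\ln(\sin x/x)$ on $[0,\pi/2]$ is $1-\ln\pi$. We obtain, {\it for
every $M>0$ and $L>0$},
\begin{equation}
\theta(-M)\ge\frac{M^2}{4\pi s(0)}+\frac1{2\pi}\int_0^L
\ln\frac{\e^2M^2s(\lambda)}{\pi s(0)^2L}\,d\lambda.\label{low}
\end{equation}
The choice $L=\Lambda$ gives the lower bound in Eq.~(\ref{deep}). If $L$ is a
small fixed multiple of $\Lambda$, the logarithm exceeds 1, which gives the
last assertion of (IV).

For the upper bound, put $\eta=\Lambda/M$, so that
$\eta^2=\Lambda s(\Lambda)$. Take a band-limited function $\chi$ with
$\chi\ge1$ on $[0,1]$ and $\int\chi^2$ arbitrarily close to 1. For
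$h(t)=\chi(t/T)$, we have $\|h\|_H^2/T\to\int\chi^2/2\pi s(0)$ as
$T\to\infty$. The event $\|X-(M+C\eta)h\|_T\le C\eta$ forces $X\ge M$ on
$[0,T]$. Therefore
\begin{equation}
\theta(-M)\le\frac{M^2}{4\pi s(0)}+O(\Lambda)+
\limsup_{T\to\infty}\frac{-\ln\Prob(\|X\|_T\le C\eta)}{T}.\label{up}
\end{equation}
Split $X$ into its independent components with frequencies above and below
$\Lambda$. Since $p>3$, the first has variance $O(\eta^2)$ and its derivative
has variance $O(\Lambda^2\eta^2)$. By Eq.~(\ref{ball}), in the time variable
$\Lambda t$, keeping it within $C\eta$ costs $O(\Lambda)$ per unit time.

We treat the low frequencies by sampling, as is customary for small
deviations \cite{AILZ}. Let $x_j$ be the values of this component at the
times $j\Delta$, where now $\Delta=\pi/2\Lambda$. The component equals
$\sum_jx_j\psi(t/\Delta-j)$, where $\psi$ is a Schwartz function whose
Fourier transform equals 1 on $[-\pi/2,\pi/2]$ and vanishes outside
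$[-\pi,\pi]$. It stays within $C\eta$ on $[0,n\Delta]$ as soon as
$|x_j|\le\eta(1+d_j)$ for all $j$, where $d_j$ is the distance from $j$ to
$[0,n]$. By the GCI, the indices outside $[0,n]$ cost a positive factor
independent of $n$.

Let $\Gamma$ be the covariance matrix of $x_0,\dots,x_n$. We add independent
noises of variance $\eta^2$, using Anderson's inequality, and bound the
resulting density from below on the cube $[-\eta,\eta]^{n+1}$. This gives
\begin{equation}
-\ln\Prob\Big(\max_{0\le j\le n}|x_j|\le\eta\Big)\le
\tfrac12\ln\det(1+\Gamma/\eta^2)+C(n+1).
\end{equation}
By Szeg\H o's theorem, the cost per unit time is at most
$(2\pi)^{-1}\int_0^\Lambda\ln[1+4s(\lambda)/s(\Lambda)]\,d\lambda+O(\Lambda)$.
Since $s\ge s(\Lambda)$ on $[0,\Lambda]$, Eq.~(\ref{up}) completes the proof
of (IV).

As applications, consider the two processes used as tests in \cite{sire},
planar diffusion $X_1$ and random acceleration $X_2$:
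\begin{align}
f_1(t)&=\frac1{\cosh(t/2)},&s_1(\lambda)&=\frac1{\cosh\pi\lambda},\\
f_2(t)&=\tfrac32\e^{-|t|/2}-\tfrac12\e^{-3|t|/2},&
s_2(\lambda)&=\frac{3}{2\pi(\lambda^2+\frac14)(\lambda^2+\frac94)}.
\end{align}
We add the process $X_3$ of correlator $\e^{-t^2/2}$. All three satisfy the
hypotheses of (I) and (IV). For $X_1$, we have
$\pi\Lambda=2\ln M-\ln\ln M+O(1)$, and the integral term in Eq.~(\ref{deep})
is $\Lambda^2/4+O(\Lambda)$. For $X_2$, $\Lambda$ is of order $M^{2/5}$, and
so is that term. For $X_3$, we have $\Lambda^2=4\ln M-\ln\ln M+O(1)$, and the
term equals $\Lambda^3/6\pi$. Table~\ref{tab1} collects the results.

\begin{table}[h]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c@{\qquad}c@{\qquad}l}
&$\lim\e^{M^2/2}\theta(M)$&$\theta(-M)$\\ \hline
$X_1$&$\frac1{4\pi}$&
$\frac{M^2}{4\pi}+\frac{1}{\pi^2}\ln M\,(\ln M-\ln\ln M)+O(\ln M)$\\
$X_2$&$\frac{\sqrt3}{4\pi}$&
$\frac{3M^2}{32}+k(M)M^{2/5}$, with $c\le k(M)\le C$\\
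$X_3$&$\frac1{2\pi}$&
$\frac{M^2}{\sqrt{8\pi}}+\frac1{6\pi}(4\ln M-\ln\ln M)^{3/2}+O(\sqrt{\ln M})$
\end{tabular}
\caption{\label{tab1}Behavior of the persistence exponent as $M\to+\infty$,
from (I) and (IV).}
\end{table}

The prediction $\theta\sim\nu$ can also fail. Take
$s(\lambda)=\gamma/(4x\ln^2x)$ for small $x=\big||\lambda|-1\big|$, with $s$
elsewhere smooth, positive and rapidly decreasing. Then $f(t)\to0$, and the
improper integral $\int_0^\infty f$ converges to $\pi s(0)$, so that it is
finite as assumed in \cite{sire}. However, $m(K)\sim\gamma/\ln K$, and (III)
gives $\theta/\nu\to\e^{-\gamma}$. This is a counterpart for persistence of
the borderline regime of Mittal and Ylvisaker \cite{MY}. Berman's condition
does not suffice either, even together with (A). There are singular measures
on $1\le|\lambda|\le2$ whose Fourier transform decays as a power
\cite{salem}. An equal mixture of one of them with $s_1d\lambda$ has
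$\sigma^2=1/2$, and hence $\ln\theta\sim-M^2$.

In conclusion, the high-level exponent predicted by the IIA is exact for all
smooth Gaussian signals with an integrable correlator, and conditions (A) and
(B) characterize those for which the resulting law holds at all times. At low
levels, the correction to the quadratic law is determined by the decay of the
spectrum at high frequency. It is found exactly to leading order for spectra
such as those of $X_1$ and $X_3$, and only up to a constant factor for
power-law spectra. These results do not give a closed form at intermediate
levels, and they do not cover the non-Gaussian signals to which the IIA also
applies.

\end{document}
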